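# On the synchronizability of systems with unboundedly many processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decision procedures based on synchronizability handle unbounded FIFO buffers, but only a fixed set of processes. We remove this restriction. Our systems create processes, pass their names in messages, and communicate through perfect unbounded mailboxes. We introduce the *lag* of a system, which counts the blocks of consecutive receptions that have to be pending in a mailbox at the same time. For a fixed set of processes, the systems of bounded lag include the $k$-synchronizable ones, those with rounds of unbounded size, and the existentially bounded ones. We reduce two problems to reachability in a rendez-vous system: whether the lag is at most $k$, and reachability when it is. Both are therefore decidable for all depth-bounded systems. They are PSPACE-complete for a fixed set of processes, and EXPSPACE-complete for client-server systems when $k$ and the number of registers are fixed. We also settle $k$-synchronizability itself in this setting. With mailboxes it is undecidable, already for client-server systems and $k=1$. It is decidable for depth-bounded systems if rounds must form an actual execution, and also for peer-to-peer channels.

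## 1 Introduction

Programs written in Erlang, in P or with actor libraries consist of processes that send messages without waiting for them to be read. Two quantities are unbounded in such a program. One is the number of messages waiting in a FIFO mailbox. The other is the number of processes, which are created at run time and learn of each other through the names that messages carry. The first alone makes reachability undecidable [6].

Synchronizability addresses the first difficulty. Bouajjani *et al.* [5] call a system $k$-synchronizable if each of its executions can be rescheduled into rounds of at most $k$ sends followed by their receptions. Di Giusto, Laversa and Lozes [9] gave correct proofs of the two facts that make this notion useful: reachability is decidable for such systems, and so is membership in the class. Later work computes $k$ [10] and allows rounds of any size [4,7]. Existentially bounded systems [14,4] form a second family of this kind.

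To our knowledge, all these decision procedures assume a fixed finite set of processes, and their methods depend on it. The algorithm of [9] stores a relation between processes. The framework of [4] needs bounded tree-width, which fails as soon as arbitrarily many clients talk to two servers. It is thus natural to ask whether an asynchronous system can still be verified as a synchronous one, with a decidable guarantee that nothing is lost, when its number of processes is unbounded too.

We answer this question positively. Call a maximal sequence of consecutive receptions of a process a *burst*. A system has *lag* at most $k$ if its executions can be rescheduled so that each process finishes its $i$-th burst before any message of its $(i+k)$-th burst is sent. Bursts may be arbitrarily long. Our results are the following.

- From any system and any $k$ we build a rendez-vous system with finite control per process. It can raise an alarm exactly when the lag exceeds $k$. Otherwise it reaches the same local states as the original system (Lemmata 2 and 3, Theorem 2).
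- Hence membership and reachability are decidable for *depth-bounded* systems, in which chains of processes that know each other have bounded length [22]. The two hypotheses, lag at most $k$ and depth at most $d$, can be checked together on an arbitrary system (Theorem 3). We give exact complexities for two subclasses (Theorem 4).
- The two mailbox theorems of [9] fail once processes are created, even for client-server systems (Theorem 5). They are restored by one change to the definition (Theorem 6). The peer-to-peer theorems of [9] extend without that change (Theorem 7).

**Outline.** Section 2 presents the model. Section 3 defines the lag and compares it with earlier notions. Sections 4 and 5 treat reachability and membership. Sections 6 and 7 return to $k$-synchronizability, for mailboxes and for peer-to-peer channels. Section 8 discusses related work. All proofs are in the Appendix.

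## 2 Preliminaries

We fix an infinite set $\mathbb P$ of process names. A process has a control state, finitely many registers holding names, and a FIFO mailbox.

**Definition 1 (System).** A system $\mathfrak S$ consists of finite sets of control states, of message tags (each with an arity) and of registers, a finite set $W\subset\mathbb P$ of *static* processes, and a finite set of transitions between control states. A *term* is a register, $\mathsf{self}$, or a name in $W$. Each transition has one of the following labels.

- $t\,!\,a(t_1,\dots,t_n)$ appends to the mailbox of process $t$ the message with tag $a$ and the values of the terms $t_i$.
- $\mathsf{new}\ x\,!\,a(t_1,\dots,t_n)$ picks a name outside $W$ that was not picked before, stores it in register $x$, and then acts as $x\,!\,a(t_1,\dots,t_n)$.
- $?\,a(x_1,\dots,x_n)$ removes the first message of the mailbox, provided its tag is $a$, and stores its names in the distinct registers $x_i$.

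The first two kinds are *send* transitions. A *local state* is a control state with a valuation of the registers. Each static process has a given initial local state, with registers in $W$. Every other process $q$ starts with $q$ in all its registers, in a control state $l_{\sf new}$ that has only receive transitions.

A *configuration* gives the local state and the mailbox of every process, and the set of names picked so far. Mailboxes are initially empty. A process is *live* if it is static or has been picked. Only live processes can act, and they know only live names.

An *action* records a process, the transition it takes, the message and, for a send, the receiver. An *execution* is a finite sequence of actions that can be performed from the initial configuration. Equivalently, it is a sequence such that:

- **(E1)** the actions of each process form a run from its initial local state;
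- **(E2)** the $i$-th reception of a process $q$ comes after the $i$-th send to $q$ and carries the same message;
- **(E3)** the picked names are distinct and outside $W$.

The two actions in (E2) are *matched*. An unmatched send is an *orphan*.

**Definition 2 (MSC).** The message sequence chart $msc(e)$ of an execution $e$ consists of the sequence of actions of each process, together with the matching. A *linearisation* orders all actions so as to respect these sequences and put each send before its reception. A *burst* is a maximal block of consecutive receptions of one process. The *events* of an MSC are its sends and its bursts.

An MSC determines the final local states. A linearisation need not be an execution, because it may fill a mailbox in the wrong order. We use four relations on events:

- $x\ \mathsf{po}\ y$ if $x$ precedes $y$ on the same process;
- $x\ \mathsf{src}\ y$ if the send $x$ is matched in the burst $y$;
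- $x\ \mathsf{mb}\ y$ if $x,y$ are matched sends to the same process and $x$ is received first;
- $x\ \mathsf{orph}\ y$ if $x$ is a matched send and $y$ is an orphan with the same receiver.

**Lemma 1.** *Let $M=msc(e)$. If each burst is placed at the position of its last reception, then $e$ orders the events in accordance with the four relations. Conversely, every total order on events that contains the four relations expands to an execution with MSC $M$.*

**Definition 3 (Depth).** Two distinct live processes are *adjacent* in a configuration if the name of one occurs in the registers or the mailbox of the other. A system has *depth* at most $d$ if, in every reachable configuration, every simple path of this graph has at most $d$ edges. It is *depth-bounded* if this holds for some $d$.

A system without $\mathsf{new}$ is *static*. The mailbox systems of [9] are static systems whose tags mention the sender. A system is *client-server* if the registers and mailbox of a non-static process only ever contain its own name and static names. Its depth is then at most $2|W|$. Depth-bounded systems also allow, for instance, a server that creates one worker per request and introduces it to the client.

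The *reachability problem* asks, given control states $l_1,\dots,l_n$, whether some reachable configuration has $n$ distinct live processes in these states. The *termination problem* asks whether there is no infinite sequence of actions from the initial configuration.

## 3 Systems of bounded lag

Throughout, $k\ge1$. We first recall the notion studied in [9], and its strong variant from [4,7].

**Definition 4 ($k$-synchronous).** A *$k$-exchange* is a sequence of at most $k$ sends followed by the receptions of some of these messages. The MSC of an execution is *$k$-synchronous* if one of its linearisations is a concatenation of $k$-exchanges. It is *strongly* $k$-synchronous if this linearisation can be chosen to be an execution. A system is *(strongly) $k$-synchronizable* if all its MSCs are (strongly) $k$-synchronous.

**Definition 5 (Lag).** Let $x\ \mathsf{lag}_k\ y$ hold if $x$ is the $i$-th burst of some process and $y$ is a send matched in its $(i+k)$-th burst. The graph $G_k(M)$ has the events of $M$ as vertices. Its edges are $\mathsf{po}$, $\mathsf{src}$, $\mathsf{mb}$, $\mathsf{lag}_k$, and those $\mathsf{orph}$ edges whose common receiver is not static. A *$k$-schedule* is a total order containing $G_k(M)$. We say that $M$ has *lag at most $k$* if it has a $k$-schedule, that is, if $G_k(M)$ is acyclic. A system has lag at most $k$ if the MSCs of all its executions do.

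A $k$-schedule is also a $(k+1)$-schedule. As in [9], a schedule may send an orphan to a static process too early, so it need not be an execution. We shall see in Section 6 that this freedom cannot be granted for the other processes.

**Proposition 1.** *Let $M=msc(e)$.*

1. *If no mailbox ever holds, during $e$, more than $k$ messages that are eventually received, then $M$ has lag at most $k$.*
2. *If $M$ is strongly $k$-synchronous for some $k$, or if $M$ is $k$-synchronous for some $k$ and creates no process, then $M$ has lag at most $1$.*

So bounded lag covers existentially bounded mailbox systems. Lag 1 already covers the mailbox systems of [5,9] and those with unbounded rounds of [4,7].

**Example 1 (Outside the earlier classes).** Let two static processes $p$ and $q$ send to each other, with behaviours
$$p:\ (!a)^*\,(?b)^+\,!c\ ?d \qquad\qquad q:\ (!b)^+\,!d\ (?a)^*\,?c .$$
The following order, with absent events omitted, is always a 1-schedule: the $a$'s, the $b$'s, the first burst of $p$, then $c$, then $d$, then the remaining bursts.

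Consider a complete execution with $n\ge1$ copies of $a$ and of $b$. At its first reception, $n$ messages are waiting in one mailbox, so the system is not existentially bounded. Moreover, $b$ would have to lie in a strictly earlier exchange than $c$, while $c$ lies no later than $d$, $d$ no later than $a$, and $a$ no later than $b$. So rounds of no size suffice.

**Example 2 (Unbounded tree-width).** A static process creates any number of clients, each of which sends one message to a second static process. This client-server system has lag 1. Create $n^2$ clients $c_{ij}$ row by row, and receive their messages column by column. The resulting MSC has $K_{n,n}$ as a minor.

## 4 Decidability of reachability for systems of bounded lag

We define a system $A_k(\mathfrak S)$ without mailboxes. The receiver handles a message at the moment it is sent, by adding it to a summary of one of its future bursts.

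Consider a nonempty path of receive transitions from $l$ to $l'$, together with the messages it reads. Its *summary* is $(l,l',u)$, where the partial map $u$ gives the last name stored in each register that the path writes. The size of a summary does not depend on the length of the path.

Since a schedule need not be an execution, each step also gets a *phase* in $\{0,\dots,2|W|+2\}$. Sorting the steps by phase will restore an execution.

At most one process is designated as the *target*, either initially or when it is created; a global bit records whether this has happened. The target is needed only in Section 5. A process is *loose* if it is static or the target. Each loose process $q$ guesses a phase $\theta(q)$ at the start of its life.

**Definition 6 (The system $A_k(\mathfrak S)$).** Each live process $p$ has a *record*, made of:

- its local state, and a bit telling whether its last event was a burst;
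- a queue of at most $k$ summaries, each with a phase;
- two phases $cur(p)$ and $in(p)$, initially $0$;
- the phase $\theta(p)$ if $p$ is loose, and otherwise a bit *deaf*, initially false;
- two spare registers, initially holding $p$, and room for one tag.

In a *send step*, a process $p$ takes a send transition with message $m$ and receiver $q$. It picks a phase $\varphi\ge cur(p)$, sets $cur(p):=\varphi$, and picks one of three modes.

1. *Planned.* This requires $\varphi\ge in(q)$. It also requires $\varphi<\theta(q)$ if $q$ is loose, and that $q$ is not deaf otherwise. Process $q$ picks a receive transition for $m$. It uses it either to prolong the last summary of its queue or, if the queue has fewer than $k$ elements, to open a new summary. Both $in(q)$ and the phase of this summary become $\varphi$.
2. *Orphan.* If $q$ is loose, this requires $\varphi>\theta(q)$. Otherwise it requires $\varphi\ge in(q)$, and $q$ becomes deaf. Process $q$ may copy names of $m$ into its spare registers.
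3. *Reserved.* This requires that $q$ is the target, that no send has been reserved yet, and that $\varphi=\theta(q)$. Process $q$ stores the tag of $m$.

In a *burst step*, a process $p$ whose last event is not a burst removes the first summary $(l,l',u)$ from its queue. Its control state must be $l$. It moves to $l'$ and updates its registers by $u$. The phase of the step is at least $cur(p)$ and at least that of the summary, and it becomes the new $cur(p)$.

Finally, a step is allowed only if it leaves all records viable. A record with control state $l$ and queue $(l_1,l_1',u_1)\cdots(l_h,l'_h,u_h)$ is *viable* if $h=0$ or the following two conditions hold. There is a path of send transitions from $l$ to $l_1$, nonempty if the last event was a burst. For each $i<h$ there is a nonempty path of send transitions from $l_i'$ to $l_{i+1}$.

A step changes at most two records and the global bit.

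**Lemma 2 (Soundness).** *For every run of $A_k(\mathfrak S)$ there is an execution of $\mathfrak S$ in which each process performs the same sends and bursts. At its end, the mailbox of each process contains the messages of its queued summaries, in order, then its reserved message if there is one, and then its orphans.*

**Lemma 3 (Completeness).** *Let $\sigma$ be a $k$-schedule of $msc(e)$. Then $A_k(\mathfrak S)$ has a run whose steps are the events in the order $\sigma$, whose planned sends are the matched sends, and whose summaries are the bursts. It ends with the local states of $e$ and with empty queues. One may further require either of the following.*

*(a) There is no target, and the spare registers of each process end up holding any two given names from its mailbox after $e$.*

*(b) A given process whose mailbox is nonempty after $e$ is the target, and the send of the first message of that mailbox is reserved.*

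**Comparison with [9].** There, the validity of a rescheduling is checked on an extended conflict graph, by keeping two sets of processes for each process. Here a few phases per process do this work, and their range does not depend on the number of created processes. Handling receptions from a guessed state, in parallel with the sends, is an idea used for a single round in [10,7].

It remains to analyse $A_k(\mathfrak S)$. We isolate the features that matter.

**Definition 7 (Pointer system).** A configuration of a pointer system consists of a global value, a finite set of nodes, and a binary relation on nodes. Each node has a label and $D$ pointers to nodes. Global values and labels range over finite sets. The *depth* of a configuration is the greatest number of edges of a simple path in the undirected graph formed by the pointers and the relation.

A *test* on a tuple of nodes is a Boolean combination of conditions on the global value, on the labels of these nodes, on the relation between them, and on equalities between these nodes and their pointers. A configuration *satisfies* a test if some tuple passes it.

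There are finitely many initial configurations and finitely many rules. A rule chooses a tuple passing a test and creates a fixed number of nodes. It then rewrites the global value, and the labels, pointers and mutual relation of the chosen and created nodes. Each new pointer value is one of these nodes or an old pointer value of one of them.

The system $A_k(\mathfrak S)$ is a pointer system. Its nodes are the live processes, the static ones being recognised by their labels. Its pointers are the names in the records, and unused pointers are loops. The binary relation is used only in Section 7. The next lemma adapts known results on depth-bounded systems [22,17].

**Lemma 4.** *Given a pointer system and $d$, it is decidable whether all reachable configurations have depth at most $d$. If they do, it is decidable whether some reachable configuration satisfies a given test, and whether there is an infinite run.*

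**Theorem 1.** *Reachability and termination are decidable, given $k$ and a depth-bounded system of lag at most $k$.*

## 5 Decidability of bounded lag

Like [5,9], we look for a *borderline violation*: an execution $e\cdot r$, ending with a reception, such that $msc(e)$ has lag at most $k$ and $msc(e\cdot r)$ does not.

Let $q$ be the process of $r$, let $s$ be the send matched by $r$, and let $M^-=msc(e)$. In $M^-$, the send $s$ is an orphan. Call *sources* the send $s$ and, if $q$ is not static, all orphans of $M^-$ addressed to $q$. An event is *affected* if it is reachable from a source in $G_k(M^-)$, possibly by an empty path.

**Lemma 5.** *A system whose lag is not at most $k$ has a borderline violation. In every borderline violation, one of the following holds:*

1. *the event preceding $s$ on its process is affected;*
2. *some matched send of $M^-$ addressed to $q$ is affected;*
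3. *$r$ starts the $i$-th burst of $q$, and the $(i-k)$-th burst of $q$ is affected.*

We detect this in $A_k(\mathfrak S)$ by marking steps. A send step from $p$ to $p'$ is *marked* if one of the following holds:

- **(m1)** the previous event of $p$ is marked;
- **(m2)** the latest earlier planned send to $p'$ is marked, and either the step is planned or $p'$ is not static;
- **(m3)** the step opens the $i$-th summary of $p'$, and the $(i-k)$-th burst of $p'$ is marked;
- **(m4)** the step is reserved, or it is an orphan send to a non-static target.

A burst step is marked if the previous event of its process, or the last send of its summary, is marked.

Marks never block a step, and they need finite memory. Each record stores the marks of the last event of its process, of the latest planned send to it, of the last send of each queued summary, and of its last $k$ bursts. This suffices for (m3): if a summary is opened while $h<k$ summaries are queued, the required burst is the $(k-h)$-th most recent one. The target also stores whether the reserved send satisfied (m1). From now on $A_k(\mathfrak S)$ includes these bits.

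**Definition 8 (Alarm).** A configuration raises the *alarm* if the target $q$ has an empty queue, its control state has a receive transition for the tag of the reserved message, and one of the following holds:

1. the reserved send satisfied (m1);
2. the latest planned send to $q$ is marked;
3. the last event of $q$ is not a burst, and its $k$-th most recent burst is marked.

The alarm is a test on one record. This is the crucial point. A marked path may rely on planned receptions of arbitrarily many other processes, and these may not have happened yet. A pointer system cannot test that all queues are empty. Viability makes that test unnecessary: sends never block, so each process can carry out its planned receptions on its own.

**Theorem 2.** *A system $\mathfrak S$, depth-bounded or not, has lag at most $k$ if and only if $A_k(\mathfrak S)$ cannot raise the alarm.*

We can now state the main result.

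**Theorem 3.**

1. *Given any system, $k$ and $d$, it is decidable whether the system has both lag at most $k$ and depth at most $d$.*
2. *Given a depth-bounded system and $k$, it is decidable whether its lag is at most $k$.*
3. *Reachability and termination are decidable for depth-bounded systems of bounded lag. Neither bound has to be given.*

**Theorem 4.** *Consider the problem whether the lag is at most $k$, and the reachability problem for systems of lag at most $k$.*

1. *For static systems, with $k$ in unary, both are PSPACE-complete.*
2. *For client-server systems, with $k$ and the number (at least one) of registers fixed, both are EXPSPACE-complete.*

**Comparison with [4,7].** The PSPACE bound was known for static systems whose rounds form an execution [7]. Theorem 4 obtains it for a class that also contains the non-executable rounds of [9,4], the existentially bounded systems, and Example 1.

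## 6 $k$-synchronizability for mailbox systems

Proposition 1 leaves out $k$-synchronous MSCs that create processes and are not strongly synchronous. They cannot be included.

**Theorem 5.** *Reachability is undecidable for 1-synchronizable client-server systems. For every $k\geq1$, it is undecidable whether a client-server system is $k$-synchronizable.*

In the proof, orphans force arbitrarily many clients to be served in their order of creation. The clients then form a perfect queue, although every MSC has a linearisation made of 1-exchanges. If $\mathsf{orph}$ edges were dropped from Definition 5, these systems would have lag 1, by the proof of Proposition 1.

The strong variant behaves well. The *conflict graph* of an MSC has its messages as vertices. For $X,Y\in\{S,R\}$ it has an $XY$ edge from $v$ to $v'\neq v$ if the $X$ action (send or reception) of $v$ precedes the $Y$ action of $v'$ on some process. We add an $O$ edge from each matched message to each orphan with the same receiver. The next lemma is the strong version of Theorem 1 of [9]; see also [4,7].

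**Lemma 6.** *The MSC of an execution is strongly $k$-synchronous if and only if every strongly connected component of its conflict graph has at most $k$ vertices and contains no $RS$ edge.*

**Theorem 6.** *Given a depth-bounded system and $k$, it is decidable whether the system is strongly $k$-synchronizable. If it is, reachability is decidable.*

**Comparison with [9].** Di Giusto, Laversa and Lozes conjectured that their development would become much simpler if only linearisations that are executions were allowed. With unboundedly many processes, Theorems 5 and 6 show that this restriction makes the difference between undecidable and decidable.

## 7 $k$-synchronizability for peer-to-peer systems

In the peer-to-peer semantics there is one FIFO channel for each ordered pair of processes. A receive transition of $q$ may take the first message of any channel towards $q$. Processes $p$ and $q$ are adjacent if the name $p$ occurs in the registers of $q$ or in a channel towards $q$, or if the channel from $p$ to $q$ is nonempty, or symmetrically. Depth is defined as before.

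Every linearisation of the MSC of an execution is now an execution. So the two variants of Definition 4 coincide.

**Theorem 7.** *Given a depth-bounded peer-to-peer system and $k$, it is decidable whether the system is $k$-synchronizable. If it is, reachability is decidable.*

## 8 Concluding remarks and related works

We have shown that verification by rescheduling, with a decidable completeness check, extends to systems that create processes and pass names. For a fixed set of processes, the class obtained contains both the round-based and the existentially bounded mailbox systems.

Several ingredients come from earlier work. Borderline violations are due to Bouajjani *et al.* [5]. The relation $\mathsf{lag}_k$ is modelled on the characterisation of existential bounds by Lohrey and Muscholl [21], with bursts in place of single receptions. Simulating steps out of order and reassembling them by phase is in the spirit of Lal and Reps [19]. Depth-boundedness was introduced by Meyer [22] for the $\pi$-calculus. Lemma 4 follows the backward algorithm of König and Stückrath [17] and the theory of well-structured systems [13].

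Our model is close to the dynamic register automata of Abdulla *et al.* [1] and their buffered version [2], for which decidability is sought by restricting the graph and the buffers rather than by rescheduling. In [1], reachability is undecidable when the analysis is confined to configurations with short paths. This does not conflict with Theorem 3, since we check the depth bound and do not enforce it. De Boer *et al.* [3] obtain decidable fragments of an actor language by restricting how actors store state.

Two lines of work treat unboundedly many processes soundly but without a completeness guarantee of the present kind. D'Osualdo *et al.* [12] abstract Erlang mailboxes into counters, and von Gleissenthall *et al.* [16] rewrite programs into synchronous ones. Delpy, Muscholl and Sutre [8] study parameterized rendez-vous systems on trees. Since Theorem 2 needs no bound on the depth, it may allow methods for rendez-vous systems beyond Lemma 4 to be used for mailboxes.

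Our systems have no equality tests on names, no selective reception and no broadcast. It would be interesting to add them, and to find a counterpart of the lag for peer-to-peer channels. We also leave open whether, for depth-bounded systems, one can decide membership in the subclass of lag 1 defined by rounds of unbounded size.

## Appendix: Proofs of Lemmata and Theorems

### Proof of Lemma 1

In $e$, the sends to a process occur in the order of their receptions, with the orphans last. This gives the first claim for $\mathsf{mb}$ and $\mathsf{orph}$, and it is clear for $\mathsf{po}$ and $\mathsf{src}$.

Conversely, expand a total order containing the four relations. Condition (E1) follows from $\mathsf{po}$, and (E3) does not depend on the order. By $\mathsf{mb}$ and $\mathsf{orph}$, the $i$-th send to $q$ is the one that $M$ matches with the $i$-th reception of $q$. By $\mathsf{src}$ it precedes that reception. So (E2) holds, with the same matching. ∎

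### Proof of Proposition 1

(1) Order the events as in Lemma 1. Suppose that a message of the $(i+k)$-th burst of $q$ is sent before the last reception of its $i$-th burst. By the FIFO discipline, the mailbox of $q$ then holds a message of each of the bursts $i,\dots,i+k$. These are $k+1$ messages that are eventually received, a contradiction.

(2) Let $f$ be a linearisation cut into exchanges. In the strong case, take $e=f$. Reorder the sends inside each exchange as they occur in $e$, and place each burst at its last reception. This order contains $\mathsf{po}$ and $\mathsf{src}$.

If $x\ \mathsf{mb}\ y$, then the exchange of $x$ is not later than that of $y$, and inside one exchange the order is that of $e$. So the order contains $\mathsf{mb}$. The $\mathsf{orph}$ edges of $G_1(M)$ are respected if $e=f$, and there are none if no process is created.

Finally, a process performs a send between two consecutive bursts. Every reception of the second burst, and hence the matching send, therefore lies in a strictly later exchange than the end of the first burst. So the order contains $\mathsf{lag}_1$. ∎

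### Proof of Lemma 2

Sort the steps by phase, keeping the order of the run among steps of equal phase. Replace each burst step by the receptions that it summarises. Phases do not decrease along a process, so each process performs the same run as before. This gives (E1), and (E3) is clear.

The phases of the planned sends to $q$ do not decrease, so these sends keep their order. They also come first among the sends to $q$:

- If $q$ is loose, planned sends have phases below $\theta(q)$, the reserved send has phase $\theta(q)$, and orphans have larger phases.
- If $q$ is not loose, no planned send to $q$ follows an orphan in the run, because $q$ is then deaf. Each orphan has a phase at least that of every planned send to $q$.

Process $q$ reads its planned messages in order. A burst step follows the sends of its messages in the run, and its phase is at least theirs. So (E2) holds, and the final mailboxes are as stated. ∎

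### Proof of Lemma 3

Let $pos(x)$ be the position of event $x$ in $e$, as in Lemma 1. For each loose process $w$, choose a real number $c_w$ above the positions of the matched sends to $w$ and below those of the orphans to $w$. For the target in case (b), let $c_w$ instead be the position of the send to be reserved. It lies above the matched sends to $w$ and below the other orphans to $w$. Put
$$\Phi(t)=|\{w: c_w<t\}|+|\{w: c_w\le t\}|,\qquad \theta(w)=\Phi(c_w).$$
The function $\Phi$ is non-decreasing and at most $2|W|+2$. Moreover $t<c_w$ implies $\Phi(t)<\theta(w)$, and $t>c_w$ implies $\Phi(t)>\theta(w)$.

Give event $x$ the phase $\Phi(pos(x))$. By Lemma 1, phases do not decrease along $\mathsf{po}$, $\mathsf{src}$, $\mathsf{mb}$ and $\mathsf{orph}$. Hence all conditions on phases in Definition 6 hold.

Perform the events in the order $\sigma$, with the transitions and picked names of $e$. By $\mathsf{po}$, each process is in the correct local state at each of its events. Consider a matched send to $q$.

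- Process $q$ is not deaf. Indeed, if $q$ is not loose then it is not static, and $\sigma$ respects its $\mathsf{orph}$ edges.
- If the send is the first of the $i$-th burst, then by $\mathsf{lag}_k$ all bursts up to the $(i-k)$-th have been performed. So the queue has room.
- Otherwise, by $\mathsf{mb}$ and $\mathsf{src}$, the last summary of the queue is that of its burst, and it can be prolonged.

When a burst is due, its summary is complete by $\mathsf{src}$, and it is first in the queue. The previous event of the process is not a burst, since bursts are maximal.

At all times, the queue of a process summarises its next bursts in $msc(e)$, and only the last summary can be incomplete. Its sends before and between these bursts witness viability.

The messages left in a mailbox after $e$ are those of the orphans, so in case (a) the required names can be copied when they are sent. ∎

### Proof of Lemma 4

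Write $K\le H$ if the global values agree and some injection from the nodes of $K$ to those of $H$ preserves labels, pointers, and the presence and absence of the relation. Satisfying a test is preserved upwards. If $K\le H$ and $K\to K'$, the same rule gives $H\to H'$ with $K'\le H'$. For fixed $K$, the condition $K\le H$ is itself a test. Let $X_d$ be the set of configurations of depth at most $d$.

*The order is a well-quasi-order on $X_d$.* We use Ding's theorem [11]: finite graphs with vertex labels from a finite set, and with a bound on the length of simple paths, are well-quasi-ordered by label-preserving induced embeddings.

Replace each node $p$ by a star. Its centre carries the label of $p$ and the global value. Its leaves are $p^{in},p^{rel},p^1,\dots,p^D$, labelled by their superscripts. Join $p^i$ to $q^{in}$ if the $i$-th pointer of $p$ is $q$, and join $p^{rel}$ to $q^{in}$ if $p$ is related to $q$.

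A configuration in $X_d$ has a depth-first search forest with at most $d+1$ levels. So its encoding has tree-depth at most $(d+1)(D+3)$, and its simple paths have bounded length. Each leaf is adjacent to exactly one centre, so an induced embedding of encodings maps stars to stars and witnesses $\le$.

*Predecessors.* In a configuration of $X_d$, at most $b=1+D+\dots+D^d$ nodes are reachable from a given node by pointers. Let $j$ bound the number of nodes chosen by a rule.

Suppose that $H\in X_d$, that $H\to H'$, and that $n$ nodes of $H'$ pass a test $\pi$. Restrict $H$ to the nodes reachable by pointers from the chosen nodes and from those of the $n$ nodes that already exist in $H$. The result $H_0\le H$ lies in $X_d$ and has at most $(n+j)b$ nodes. It too has a successor satisfying $\pi$. All such small configurations can be enumerated.

*Saturation.* Start from a test $\pi_0$. For each test obtained so far, enumerate these small configurations $H_0$. Add the test "$H_0\le\cdot$", unless $H_0$ lies above a configuration added earlier. This terminates, because $\le$ is a well-quasi-order on $X_d$.

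If an initial configuration satisfies one of the resulting tests, then by monotonicity some reachable configuration satisfies $\pi_0$. Conversely, suppose that a run ends in a configuration satisfying $\pi_0$ and that all its earlier configurations are in $X_d$. By backward induction, its initial configuration satisfies one of the tests.

Having depth greater than $d$ is a test on $d+2$ nodes, and a shortest run that satisfies it stays in $X_d$ until its last configuration. So the first problem is decidable. If all reachable configurations are in $X_d$, the procedure is exact for every test.

*Infinite runs.* Unfold the finitely branching tree of runs, up to isomorphism. Cut a branch as soon as it reaches a configuration above an earlier one on that branch. The resulting tree is finite. By monotonicity, there is an infinite run if and only if some branch was cut. ∎

### Proof of Theorem 1

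By Lemma 2, every name in a record of $A_k(\mathfrak S)$, other than the name of its owner, occurs in the registers or mailbox of that process in a corresponding reachable configuration of $\mathfrak S$. So the depth of $A_k(\mathfrak S)$ is at most that of $\mathfrak S$. We find a bound by applying Lemma 4 for $d=1,2,\dots$

By Lemmata 2 and 3, the two systems reach the same local states on the same live processes. Reachability is therefore a test in $A_k(\mathfrak S)$, and Lemma 4 decides it.

An execution with $n$ actions gives a run with at least $n/2$ steps. A run with $n$ steps gives an execution with at least $n$ actions. Both systems are finitely branching up to renaming, so by König's lemma one terminates if and only if the other does. Lemma 4 applies again. ∎

### Proof of Lemma 5

Take a shortest execution whose graph $G_k$ has a cycle. Its last action is not a send, since a final send is an orphan without outgoing edges and leaves the rest of the graph unchanged. So it is a borderline violation.

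Now let $e\cdot r$ be any borderline violation, and put $M=msc(e\cdot r)$. Let $\beta$ be the burst containing $r$. It is the last event and the last burst of $q$, so it has no outgoing edge. Every edge of $G_k(M)$ that is not incident to $s$ or $\beta$ belongs to the acyclic graph $G_k(M^-)$. Hence $G_k(M)$ has a cycle
$$s\to x_1\to\dots\to x_t\to s \qquad (t\ge1)$$
in which $x_1\to\dots\to x_t$ is a path of $G_k(M^-)$.

The send $s$ is the last matched send to $q$, so it has no outgoing $\mathsf{mb}$ edge. Thus $s\to x_1$ is a $\mathsf{po}$ edge, or an $\mathsf{orph}$ edge with $q$ not static. In both cases $x_1$ is affected, and so is $x_t$.

If $x_t\to s$ is a $\mathsf{po}$ edge we get case 1, and if it is an $\mathsf{mb}$ edge we get case 2. Otherwise it is a $\mathsf{lag}_k$ edge. If $r$ starts $\beta$, this is case 3. If not, $x_t$ also has a $\mathsf{lag}_k$ edge in $G_k(M^-)$ to the first send of $\beta$, and we get case 2. ∎

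### Proof of Theorem 2

*If the lag is not at most $k$, the alarm is raised.* Take a borderline violation $e\cdot r$ and a $k$-schedule $\sigma$ of $M^-$. After $e$, the message of $s$ is first in the mailbox of $q$. By Lemma 3(b), there is a run following $\sigma$ in which $q$ is the target and $s$ is reserved.

We show by induction along $\sigma$ that every affected event is marked. Sources are marked by (m4). Marks persist along each process, and by (m2) along the planned sends to each process. So they cross $\mathsf{po}$ and $\mathsf{mb}$ edges. They cross $\mathsf{src}$ edges, because a marked send of a burst makes its last send marked. They cross the $\mathsf{orph}$ edges of $G_k(M^-)$ by (m2). They cross $\mathsf{lag}_k$ edges by (m3) for the first send of a burst, and by (m2) for the others.

At the end of the run, the queue of $q$ is empty and $q$ has a transition for $r$. The three cases of Lemma 5 give the three cases of Definition 8.

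*If the alarm is raised, the lag is not at most $k$.* Take a run that raises the alarm, with target $q$ and reserved send $s$, and take the execution given by Lemma 2. The reserved message is first in the mailbox of $q$. Let $q$ receive it.

Then let each other process in turn perform the bursts summarised in its queue, preceded and separated by the sends that viability provides. This is possible: sends are always enabled, they add messages only at the ends of mailboxes, and the planned messages are at the front.

Let $M'$ be the MSC of the extended execution. Its matched sends are exactly the planned sends and $s$. Consecutive summaries of a process are separated by a send. So the $i$-th summary of a process is its $i$-th burst in $M'$, except that the reception of $s$ either prolongs the last burst of $q$ or forms one more burst.

It follows that rules (m1)–(m3), and the rule for bursts, pass a mark only along edges of $G_k(M')$. A step marked by (m4) is $s$ or an $\mathsf{orph}$-successor of $s$ in $G_k(M')$. So every marked event is reachable from $s$ in $G_k(M')$.

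The three cases of Definition 8 give a marked event with an edge to $s$, of kind $\mathsf{po}$, $\mathsf{mb}$ and $\mathsf{lag}_k$ respectively. In the third case this is because the reception of $s$ forms a new burst. Hence $G_k(M')$ has a cycle. ∎

### Proof of Theorem 3

(1) We claim that $\mathfrak S$ has lag at most $k$ and depth at most $d$ if and only if $A_k(\mathfrak S)$ has depth at most $d$ and cannot raise the alarm. The latter is decidable by Lemma 4.

From left to right, use Theorem 2 and the first paragraph of the proof of Theorem 1. Conversely, Theorem 2 gives lag at most $k$. Suppose that some execution reaches a configuration with a simple path of $d+1$ edges. The path uses at most two names from each mailbox. By Lemma 3(a), $A_k(\mathfrak S)$ reaches a configuration containing the same path, a contradiction.

(2) The system $A_k(\mathfrak S)$ is depth-bounded. Find a bound with Lemma 4, and then test for the alarm.

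(3) Apply (2) for $k=1,2,\dots$ until it succeeds, and then use Theorem 1. ∎

### Proof of Theorem 4

*Upper bounds.* Both problems reduce to reaching a test in $A_k(\mathfrak S)$. For a static system, configurations have polynomial size and steps can be checked in polynomial time. This gives PSPACE.

For a client-server system, Lemma 2 shows that a non-static record mentions only its owner and static names. As $k$ and the number of registers are fixed, such records have polynomially many types. The static records mention polynomially many non-static processes.

Following [15], we build a vector addition system with states. Its control state holds the global bit, the static records and the records of the processes they mention, up to renaming. It has one counter per type for the remaining processes. The dimension $m$ is polynomial, the number $n$ of control states is exponential, and updates are bounded by a polynomial $c$. Its transitions can be computed on the fly, and our tests become coverability questions.

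By Rackoff's theorem [23], in the parameterized form of [24], a shortest covering run has length at most $(nc)^{2^{O(m\log m)}}$. Such a run can be guessed in exponential space.

*Lower bounds for reachability.* Nonemptiness of the intersection of $n$ finite automata is PSPACE-hard [18]. Let $p_0$ send an arbitrary word followed by an end marker to $p_1$. Each $p_i$ runs the $i$-th automaton on what it receives and, if $i<n$, forwards it to $p_{i+1}$. It receives the marker only in an accepting state. Then $p_n$ can receive the marker if and only if the intersection is nonempty. Moving each letter through the pipeline before the next shows that the system is strongly 1-synchronizable.

Control-state reachability for vector addition systems with states and unit updates is EXPSPACE-hard [20]. Let a static server simulate the control. To increment counter $i$, it creates a client whose only task is to send the tag $i$ to the server. To decrement counter $i$, it receives the tag $i$. The server reaches the same control states as the vector addition system. In any MSC we can put each received creation message just before its reception, each matched client message just before its reception, and the orphans of clients last. So this system is strongly 1-synchronizable too.

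By Proposition 1, both systems have lag 1.

*Lower bounds for membership.* Add a static process $z$, which is sent a message $go$ when the state in question is reached. After receiving it, $z$ exchanges messages with itself as follows:
$$!a_1\cdots\,!a_{k+1}\quad ?a_1\ !b\ ?a_2\ !b\ \cdots\ !b\ ?a_{k+1}. \tag{$Z_k$}$$
The send of $a_{k+1}$ precedes the burst $?a_1$ in $\mathsf{po}$ and follows it in $\mathsf{lag}_k$. So the new system has lag at most $k$ if and only if the state is unreachable. ∎

### Proof of Theorem 5

A queue machine is a finite automaton that writes to and reads from one initially empty FIFO queue. Its control-state reachability problem is undecidable [6]. We simulate it with a static controller $C$, a static relay $R$, and helpers $h_0,h_1,\dots$ The helper $h_0$ is static, and the others are created in this order.

- The controller runs the machine. To read $a$, it receives the tag $a$. To perform its $j$-th write, of a letter $a$, it creates $h_j$ with the message $start_a$ and then sends $stop$ to $h_{j-1}$.
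- A helper receives $start_a$, sends $data_a(\mathsf{self})$ to $R$, receives $ping$, sends $pong$ to $R$, and halts. It never receives $stop$. The helper $h_0$ starts at the point where it waits for $ping$.
- Put $g_0=h_0$. In its $j$-th iteration, the relay receives some message $data_a(g_j)$, sends $ping$ to $g_{j-1}$, receives $pong$, and sends $a$ to $C$.

Both $C$ and $R$ need two registers, used alternately. The system is client-server.

*The simulation is faithful.* Every run of the machine can be simulated. After creating $h_j$, let the helpers and $R$ complete the $j$-th iteration before $C$ sends $stop$.

Conversely, we show by induction that $g_j=h_j$ whenever $R$ receives its $j$-th $pong$. At that moment it has pinged only $h_0,\dots,h_{j-1}$, and each of them answers at most once. So $h_{j-1}$ has received its $ping$. No $stop$ was sent to $h_{j-1}$ before this $ping$, since it would have blocked the mailbox. Hence $h_{j+1}$ had not been created when the $ping$ was sent, whereas $g_j$ had. Thus $g_j\in\{h_1,\dots,h_j\}$. As $g_j$ differs from $g_1,\dots,g_{j-1}$, it equals $h_j$.

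So $C$ reads letters that it has already written, in the order of writing. It reaches exactly the reachable control states of the machine.

*Every MSC is 1-synchronous.* We list the actions one exchange at a time, each exchange being an orphan or a send immediately followed by its reception. We show that the list can be extended as long as actions remain.

If the next action of $C$ is a send, it is either an orphan or matched by the first action of its receiver, and we list it. So assume that the next action of $C$, if any, is a reception. Consider the next action of $R$.

- *An orphan.* We list it.
- *A matched $ping$.* Its receiver is $h_0$ or a helper whose $data$ message has been listed. So the reception is the next action of that helper.
- *A matched send to $C$.* Only $R$ sends to $C$, so the next action of $C$ is its reception.
- *A reception of $pong$.* The helper that sends it was pinged earlier, and that exchange has been listed. So the send is its next action.
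- *A reception of $data$ from a helper $g$.* If the creation of $g$ has been listed, the send is the next action of $g$. Otherwise the next action of $C$ is a reception that precedes the creation of $g$. It is matched by an unlisted send of $R$, which follows the next action of $R$. This is a causal cycle, which is impossible in an execution.

If $R$ has no action left, then $C$ has no reception left, and hence no action left. The remaining actions are then orphan sends of helpers, and we list them.

This proves the first claim. For the second, let $C$ send $go$ to a static process $z$ on reaching the given state, and let $z$ then perform $(Z_1)$. If the state is unreachable, the system is 1-synchronizable, and hence $k$-synchronizable.

If it is reachable, consider an execution in which $z$ completes $(Z_1)$. The send of $a_2$ lies between the send and the reception of $a_1$, so the two messages would have to share an exchange. But a send separates their receptions. So the system is not $k$-synchronizable for any $k$. ∎

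### Proof of Lemma 6

Suppose that an execution is a concatenation of $k$-exchanges. No edge of the conflict graph leads to an earlier exchange, and every $RS$ edge leads to a later one. So each component lies inside one exchange and has no $RS$ edge.

Conversely, let $M=msc(e)$ satisfy the condition. List the components in topological order. For each one, list its sends in the order of $e$ and then its receptions in the order of $e$. Since no component contains an $RS$ edge, the order of each process is respected.

Two sends to the same process, of which at least one is matched, are joined by an $RR$ or an $O$ edge in the direction of $e$. So they keep their order. Hence (E1)–(E3) hold, and we have an execution made of $k$-exchanges with MSC $M$. ∎

### Proof of Theorem 6

*Exchanges as steps.* Consider an execution made of $k$-exchanges. A further $k$-exchange can be appended exactly when two conditions hold. Its transitions must be locally enabled. Each process that receives in it must have no earlier orphan in its mailbox, and must read, in order, a prefix of the messages sent to it in this exchange.

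With one extra bit per process, this is a condition on at most $2k$ processes besides the static ones. So these executions are the runs of a pointer system $E$ whose pointers are the registers. Its depth is at most that of $\mathfrak S$. If $\mathfrak S$ is strongly $k$-synchronizable, then Lemma 4 applied to $E$ decides reachability.

*Borderline violations.* A final send can be appended as an exchange of its own. So a shortest execution whose MSC $M$ is not strongly $k$-synchronous has the form $e\cdot r$, where $M^-=msc(e)$ is the MSC of a run of $E$. Let $q$ be the process of $r$, let $s$ be the matching send, and let $m$ be their message.

In $M^-$, let $Src$ be the set of orphans addressed to $q$, which includes $m$. Let $Tgt$ consist of $m$ and the messages having an action on $q$. The conflict graph of $M$ is that of $M^-$ with additional edges from $Tgt\setminus\{m\}$ to $m$ and from $m$ to $Src\setminus\{m\}$. The old $O$ edges into $m$ become $RR$ edges, and no new edge is an $RS$ edge.

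So only the component of $m$ can violate Lemma 6. It consists of the messages that lie on a walk from $Src$ to $Tgt$ in the conflict graph of $M^-$. Therefore $\mathfrak S$ is not strongly $k$-synchronizable if and only if some run of $E$, with MSC $M^-$, has an orphan $s$ addressed to some $q$ such that:

- **(A)** $M^-$ is the MSC of an execution after which $q$ can receive the message of $s$;
- **(B)** $k+1$ distinct messages each lie on a walk from $Src$ to $Tgt$, or some such walk has an $RS$ edge.

We extend $E$ to check both conditions. It guesses $q$, initially or at its creation, and it guesses $s$ when it is sent.

*Checking (A).* By Lemma 1, $M^-$ has an execution in which $s$ is the first orphan to $q$ exactly when no path of $\mathsf{po}\cup\mathsf{src}\cup\mathsf{mb}\cup\mathsf{orph}$ leads from another orphan addressed to $q$ to $s$. The run is an execution, so these edges go forward in it. The actions reached by such paths can thus be computed with two bits per process. One says whether its last action has been reached, and the other whether some matched send to it has been reached. It remains to check that the final control state of $q$ has a receive transition for the tag of $s$.

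*Checking (B).* We use $k+1$ tokens, each following a walk that starts in $Src$. No edge leads to an earlier exchange, and the edges inside an exchange are visible to the step that performs it.

An edge to a later exchange arises at one process: the common process of an $XY$ edge, or the common receiver of an $O$ edge. To follow it, the token is stored in the label of that process, together with $X$ or $O$. It is later picked up by an action of that process, or by an orphan addressed to it, respectively.

Each token may select one message of its walk. Two tokens may not select the same message, which has to be checked only within a step. The global value records for each token whether it has started, selected a message, crossed an $RS$ edge, and stopped in $Tgt$. Condition (B) then becomes a condition on the global value.

These additions need finitely many labels and no new pointers. So Lemma 4 decides whether a run satisfying (A) and (B) exists. ∎

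### Proof of Theorem 7

We follow the proof of Theorem 6, with three changes.

First, the conflict graph has no $O$ edges. Lemma 6 holds with the same proof, since every linearisation is an execution.

Second, an orphan blocks only its own channel. So $E$ replaces its bit per process by the binary relation "the channel from $p$ to $q$ holds an orphan". An exchange can be appended if its transitions are locally enabled and, on each channel from which it receives, there is no earlier orphan and it reads a prefix of the messages that it sends on that channel. A step tests and updates the relation only between the processes that take part in it. Related processes are adjacent in the corresponding configuration of $\mathfrak S$, so $E$ is again a depth-bounded pointer system.

Third, $Src=\{m\}$. Condition (A) now says that $s$ is the first orphan of its channel and that the final control state of $q$ has a receive transition for its tag. The first part is checked with the relation when $s$ is sent.

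Condition (B) is checked as before, and Lemma 4 decides both problems. ∎
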